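\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\step}[1]{\medskip\noindent\underline{\textit{#1}}}

\title{The variance of random forests with adaptive splits:\\ a sharp logarithmic barrier}
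\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how small the variance of a forest of fully grown trees can be when the splits are allowed to depend on the responses. The trees are grown on subsamples or bootstrap samples of size $r\le n$ in a fixed dimension $p$, and cuts are placed, as usual, halfway between neighboring observations. We prove that the integrated variance of the forest, and even that of its H\'ajek projection, is at least of order $(r/n)(\log r)^{-(p-1)}$. The bound holds for every split rule, every regression function and any number of trees, and its order is attained. It was previously known only for splits that ignore the responses. In particular, Breiman's forest with fully grown trees cannot converge faster than $(\log n)^{-(p-1)}$ in the presence of noise. The same barrier applies to every tree ensemble of bounded total norm whose training error lies below the noise level.
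\end{abstract}

\noindent\textbf{Keywords:} random forests; infinite-order $U$-statistics; H\'ajek projection; adaptive splitting; interpolation; hyperbolic cross.

\section{Introduction}\label{sec:intro}

Let $Z_i=(X_i,Y_i)$, $1\le i\le n$, be i.i.d.\ copies of $Z=(X,Y)$, where $X$ has law $\mu$ on $\cX=[0,1]^p$ and $Y$ is real. Write $m(x)=\Exp[Y\mid X=x]$ and $\varepsilon=Y-m(X)$.

A \emph{midpoint partition} of a set of sample points is obtained from $\cX$ by repeating the following operation: choose a cell and a coordinate, and cut the cell halfway between two consecutive values of that coordinate among the sample points in the cell. The final cells are the \emph{leaves}. A \emph{midpoint tree} is a function on $\cX$ that is constant on each leaf of such a partition. We place no restriction on how the cells, the coordinates and the consecutive values are chosen.

Let $(\iota_b,W_b)$, $1\le b\le N$, be copies of a pair $(\iota,W)$, jointly independent of the data. Here $\iota\subset\{1,\dots,n\}$ is the set of in-bag indices and $W$ is auxiliary randomness. A \emph{split rule} is a measurable map that takes $(Z_\iota,W)$ to a midpoint tree $T=T(\cdot\,;Z_\iota,W)$ for the points $\{X_i:i\in\iota\}$. The associated forest is
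\begin{equation}\label{eq:forest}
\widehat U(x):=\frac1N\sum_{b=1}^N T(x;Z_{\iota_b},W_b).
\end{equation}
The trees are \emph{fully grown} if $T(X_i)=Y_i$ for all $i\in\iota$.

\begin{ex}[Breiman's forest]\label{ex:breiman}
In \cite{Breiman}, $\iota$ is the set of distinct indices in a bootstrap sample of size $n$. The variable $W$ records their multiplicities and the coordinates offered at each node. Each cell is cut so as to maximize the CART criterion, at the midpoint of two consecutive observations \cite{BS}. The trees are grown until their leaves are pure. This is the standard setting for classification and the default of scikit-learn for regression; a common alternative for regression stops at cells with at most five draws.
\end{ex}

When $\iota$ is a uniformly chosen subset of size $r$ and the rule is symmetric, \eqref{eq:forest} is an incomplete $U$-statistic of order $r$ with a random kernel \cite{MH,SCK}. The distribution theory of such statistics is governed by
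\[
\sigma_g^2(x):=\Var\big(\Exp[T(x;Z_1,\dots,Z_r,W)\mid Z_1]\big),
\]
and the Gaussian approximations of \cite{SCK,PCM,RS} all need a lower bound on it. For a general resampling scheme the corresponding quantity is the variance of the H\'ajek projection,
\begin{equation}\label{eq:V}
V(x):=\sum_{i=1}^n\Var\big(\Exp[\widehat U(x)\mid Z_i]\big)\;\le\;\Var\big(\widehat U(x)\big).
\end{equation}
It does not depend on $N$, and it equals $r^2\sigma_g^2(x)/n$ in the symmetric subsampling case. A lower bound on $V$ therefore serves two purposes. It verifies non-degeneracy, and it limits the accuracy of the forest.

If the splits ignore the responses, then $\widehat U(x)$ is a weighted average of the $Y_i$ with weights that are independent of the noise. Only about $\log^{p-1}n$ observations can receive positive weight, and this gives the well-known bound of Lin and Jeon \cite{LJ}: a forest of fully grown non-adaptive trees has mean squared error at least $c(\log n)^{-(p-1)}$. The argument breaks down for CART, where the weights depend on all the responses. A rule that sees the responses might choose leaves whose errors cancel across trees. For such rules, the general bound available is $\sigma_g^2\ge c\,r^{-2}$, due to Song, Chen and Kato \cite[Section 4]{SCK}. It gives only the parametric order $V\ge c/n$, which leaves open whether adaptive forests escape the logarithmic rate.

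We show that they do not. In Section~\ref{sec:variance} we prove that, for every split rule with fully grown trees,
\begin{equation}\label{eq:main}
\int_\cX V(x)\,dx\;\ge\;c\,\frac rn\,\frac1{(\log r)^{p-1}}.
\end{equation}
Nothing is assumed about $m$ beyond square integrability, and the response needs only two moments. The case $r=n$ is included, and the rule may even use knowledge of the true distribution. We also exhibit a rule that attains the order in \eqref{eq:main}.

In Section~\ref{sec:apps} we apply the bound to Breiman's forest, including the variant with leaves of size five, and to the non-degeneracy of infinite-order $U$-statistics. We also show that the barrier is not specific to bagging. With high probability it holds simultaneously for all sums of midpoint trees of bounded total norm that fit the data better than $m$ does.

The proofs rest on an approximation inequality, proved in Section~\ref{sec:approx}. There is a fixed linear space, of dimension $O(r\log^{p-1}r)$, that approximates \emph{every} midpoint tree on $r$ random points \emph{at those same points}. Approximation in the Lebesgue norm would be classical. The difficulty is that the error concentrates near the corners of the leaves, and an adaptive rule could try to place the corners next to the sample points. Three ideas rule this out. First, we replace the tree, which may be very unbalanced, by a balanced hierarchy of blocks. Second, for each dyadic shape we encode only the part of the hierarchy that is relevant to that shape, with each block described relative to its parent. Third, a compression inequality shows that the number of sample points near corners exceeds its nominal value by at most the length of this code. The code lengths are summable over all shapes, and this is why no logarithmic factor is lost.

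\subsection{Connections to the literature}

Lin and Jeon \cite{LJ} proved their bound pointwise, for non-adaptive splits, with an additional factor $1/k_0$ for leaves of size $k_0$. See also \cite{BD,Klus}. Wager and Athey \cite{WA} showed that the H\'ajek projection of an honest and regular tree carries a fraction at least $c(\log r)^{-p}$ of its variance, and \cite{PCM} contains related bounds for non-adaptive trees. In all these works the responses that are averaged in a leaf play no role in forming it.

For forests with CART splits, consistency results under structural conditions on $m$ are given in \cite{SBV,Chi}, and minimax rates for a modified forest with growing leaves in \cite{BP}. Negative results include the inconsistency of deep forests under locality conditions \cite{TGL}, the inconsistency of deep bagged trees with a scalar covariate \cite{Deep}, and slow pointwise rates for single adaptive trees \cite{CKT}. The success of fully grown forests is attributed in \cite{Wyner} to a benign form of interpolation. Arnould, Boyer and Scornet \cite{ABS} proved that interpolating median forests are consistent, and gave numerical evidence that Breiman's forest is too. Our results determine the best rate that interpolation of this kind can have. We know of no earlier lower bound of the order \eqref{eq:main} for splits that depend on the averaged responses.

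Several tools are borrowed. Testing against a sum of Haar functions over all dyadic shapes goes back to Roth's work on discrepancy \cite{Roth}, and the linear space we use is the hyperbolic cross \cite{DTU}. The final Cauchy--Schwarz step is that of the Cram\'er--Rao argument in \cite{SCK}, with a localized test function in place of the score. The decomposition of a tree into pieces with at most one hole is familiar from top trees \cite{Top}, and Lemma~\ref{lem:compress} is a sample compression bound in the sense of \cite{FW}.

The lower bounds, their applications and the approximation inequality occupy Sections~\ref{sec:variance}, \ref{sec:apps} and~\ref{sec:approx}, respectively. The proofs for Sections~\ref{sec:variance} and~\ref{sec:apps} are in Appendix~\ref{sec:proofs}.

\subsection{Notation}\label{sec:notation}

Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $p$ and on the constant $\kappa$ in \eqref{C1} below. We write $|\cdot|$ for cardinality or volume, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\cX,dx)$. A box is a product of $p$ intervals, and its \emph{$k$-endpoints} are the endpoints of the $k$th interval. The $k$th coordinate of $X_i$ is $X_{ik}$.

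A \emph{shape} is a vector $j\in\{0,1,2,\dots\}^p$, with $|j|:=\sum_kj_k$. Put $b_k=b_k(j):=2^{-(j_k-1)_+}$, and let $Q_j(x)$ be the dyadic box with side lengths $b_1,\dots,b_p$ that contains $x$. On such a box $Q$, let $h_{j,Q}$ be the product over $k$ of the following factors: the constant $1$ if $j_k=0$, and otherwise the function equal to $1$ on the left half and to $-1$ on the right half of the $k$th side. These functions, extended by zero, form the tensor Haar basis. Define
\[
\Delta_jf(x):=\frac{\langle f,h_{j,Q}\rangle}{|Q|}\,h_{j,Q}(x)\quad\text{with }Q=Q_j(x),\qquad \Pi_J:=\sum_{|j|\le J}\Delta_j .
\]
Then $|\Delta_jf|\le\|f\|_\infty$, so that $|\Pi_Jf|\le(J+1)^p\|f\|_\infty$. The operator $\Pi_J$ is an orthogonal projection, and its kernel satisfies
\begin{equation}\label{eq:D}
\|\Pi_J(x,\cdot)\|^2=\sum_{|j|\le J}|Q_j(x)|^{-1}=:D_J\le2^{J+1}(J+1)^{p-1}.
\end{equation}

\section{Variance bounds for random forests}\label{sec:variance}

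We assume that there are $\kappa\ge1$ and an integer $r\le n$ such that
\begin{align}
&X\text{ has a density on $\cX$ with values in }[1/\kappa,\kappa],\tag{C1}\label{C1}\\
&1\le|\iota|\le r\ \text{ a.s., and }\ \Exp|\iota|\ge r/2,\tag{C2}\label{C2}\\
&\Exp Y^2<\infty\ \text{ and }\ \Exp|\varepsilon|>0.\tag{C3}\label{C3}
\end{align}
Condition \eqref{C2} holds for subsamples of size $r$. It also holds for $r\le n$ draws with replacement, since then $\Exp|\iota|\ge n(1-e^{-r/n})\ge(1-e^{-1})r$. Condition \eqref{C3} allows discrete responses and heteroscedastic noise. By \eqref{eq:V} and \eqref{C1}, the excess risk satisfies
\begin{equation}\label{eq:risk}
R(\widehat U):=\Exp\int(\widehat U-m)^2\,d\mu\;\ge\;\kappa^{-1}\int_\cX V(x)\,dx .
\end{equation}

\subsection{Trees with arbitrary leaf values}

We first bound $V$ in terms of the extent to which a single tree follows its own responses. Let $\varphi$ be a measurable function with $|\varphi|\le1$ and $\Exp[\varphi(Z)\mid X]=0$, and define
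\begin{equation}\label{eq:tau}
\tau:=\frac1r\,\Exp\sum_{i\in\iota}\varphi(Z_i)T(X_i),\qquad A^2:=\frac1r\,\Exp\sum_{i\in\iota}T(X_i)^2 .
\end{equation}
When $\varphi$ is proportional to the noise, $\tau$ is proportional to the covariance penalty, or degrees of freedom, of the tree \cite{Efron}. By the Cauchy--Schwarz inequality, $\tau\le A$.

\begin{theorem}\label{thm:general}
Assume \eqref{C1} and \eqref{C2}, and suppose that $0<A<\infty$. There are $c$ and $r_0$, depending only on $p$ and $\kappa$, such that if $r\ge r_0$ and $\tau\ge Ar^{-1/3}$, then
\[
\int_\cX V(x)\,dx\;\ge\;c\,\tau^2\Big(\frac\tau A\Big)^{128p}\,\frac{r}{n(\log r)^{p-1}}.
\]
\end{theorem}
\begin{proof}
See Section~\ref{pf:general}. The key step is Theorem~\ref{thm:approx}.
\end{proof}

\subsection{Fully grown trees}

The following is our main result.

\begin{theorem}\label{thm:main}
Assume \eqref{C1}, \eqref{C2} and \eqref{C3}. There are $c>0$ and $r_0$, depending only on $p$, $\kappa$, $\Exp Y^2$ and $\Exp|\varepsilon|$, such that for all $r_0\le r\le n$, all $N\ge1$ and every split rule with fully grown trees,
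\[
\kappa\,R(\widehat U)\;\ge\;\int_\cX\Var\big(\widehat U(x)\big)\,dx\;\ge\;\int_\cX V(x)\,dx\;\ge\;\frac{c\,r}{n(\log r)^{p-1}} .
\]
\end{theorem}
\begin{proof}
Take $\varphi(Z)=\frac12(\sgn\varepsilon-\Exp[\sgn\varepsilon\mid X])$. Then $\Exp[\varphi(Z)Y]=\Exp[\varphi(Z)\varepsilon]=\frac12\Exp|\varepsilon|$. Since $T(X_i)=Y_i$ for $i\in\iota$, we have $\tau\ge\frac14\Exp|\varepsilon|$ and $A^2\le\Exp Y^2$. Now apply Theorem~\ref{thm:general}.
\end{proof}

The order of the bound cannot be improved.

\begin{theorem}\label{thm:upper}
Assume \eqref{C1}, that $\Var(Y\mid X)\le\kappa$ a.s., and that $m$ is Lipschitz with constant $\operatorname{Lip}(m)$. Let $\iota_1,\dots,\iota_N$ be independent uniform subsets of size $r$, with $r_0(p)\le r\le n$. There is a symmetric split rule with fully grown trees, whose cuts do not use the responses, such that
\[
R(\widehat U)\;\le\;C\Big(\frac{r}{n(\log r)^{p-1}}+\frac1N+\operatorname{Lip}(m)^2\,r^{-1/p}\Big).
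\]
\end{theorem}
\begin{proof}
See Section~\ref{pf:upper}.
\end{proof}

Suppose that the assumptions of both theorems hold, that $r\ge n^{\beta}$ for some $\beta>p/(p+1)$, and that $N\ge n$. Then, with the infimum taken over all split rules with fully grown trees,
\[
\inf R(\widehat U)\;\asymp\;\frac rn\,(\log n)^{-(p-1)} .
\]
Thus access to the responses, or to $m$ itself, improves the optimal risk by at most a constant factor.

\begin{remark}[Scope]
The bounds are integrated over $x$, whereas those of \cite{LJ,WA,SCK} are pointwise. The dimension is fixed, and we have not optimized the constants or the exponent $128p$. We do not claim that CART attains the lower bound. The midpoint convention is used in the proof, and we do not know whether the results extend to rules that may place the cut anywhere between two observations.
\end{remark}

\section{Applications}\label{sec:apps}

\subsection{Breiman's random forest}

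Theorem~\ref{thm:main} applies to Example~\ref{ex:breiman} with $r=n$. For every distribution that satisfies \eqref{C1} and \eqref{C3}, every number of candidate coordinates and every number of trees,
\[
R(\widehat U)\ge c\,(\log n)^{-(p-1)}\qquad\text{for all large }n.
\]
This holds even when $m$ is constant. For binary responses it applies to the estimated class probability. The theorem also shows that a forest of fully grown trees can have root mean squared error $o(n^{-1/4})$, the accuracy usually asked of nuisance estimates in debiased machine learning \cite{DML}, only if $r=o(\sqrt n\log^{p-1}n)$.

We next consider leaves of bounded size. Assume that for some $q>0$, almost surely and for all $u\ge0$,
\begin{equation}
\Pro(|Y|>u\mid X)\le\kappa e^{-u^q/\kappa},\qquad \Pro(Y>u\mid X)\ge\kappa^{-1}e^{-\kappa u^q}.\tag{C4}\label{C4}
\end{equation}
For a large enough $\kappa$, this covers Gaussian, Laplace and logistic noise with a bounded $m$.

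\begin{corollary}\label{cor:leaf}
Assume \eqref{C1}, \eqref{C2} and \eqref{C4}. Suppose that each leaf value is a weighted average of the in-bag responses in that leaf, with all weights at least $1/k_0$. There are $C$ and $r_0$, depending only on $p,\kappa,q,k_0$, such that for $r\ge r_0$,
\[
\kappa\,R(\widehat U)\;\ge\;\int_\cX V(x)\,dx\;\ge\;\frac rn\,(\log r)^{-C}.
\]
\end{corollary}
\begin{proof}
See Section~\ref{pf:leaf}.
\end{proof}

With $k_0=5$ and $r=n$, this shows that Breiman's regression forest with node size five has no polynomial rate either. Here we do not obtain the sharp power of the logarithm.

\subsection{Non-degeneracy of infinite-order $U$-statistics}

For symmetric rules with fully grown trees and subsamples of size $r$, Theorem~\ref{thm:main} reads
\[
\int_\cX\sigma_g^2(x)\,dx\;\ge\;\frac{c}{r(\log r)^{p-1}} .
\]
On average over $x$, this replaces the order $r^{-2}$ of \cite{SCK} by the optimal one. Optimality follows from Theorem~\ref{thm:upper} on taking $m$ constant and letting $N\to\infty$.

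Let $U_n$ be the complete $U$-statistic and $H_n$ its H\'ajek projection, and suppose that $|Y|\le1$. The Hoeffding decomposition \cite{Hoeff}, together with $\binom rk/\binom nk\le(r/n)^k$, gives $\Var(U_n(x)-H_n(x))\le(r/n)^2$. Hence
\[
\frac{\int\Var(U_n(x)-H_n(x))\,dx}{\int\Var(H_n(x))\,dx}\;\le\;C\,\frac{r(\log r)^{p-1}}{n},
\]
with $C$ depending also on $\Exp|\varepsilon|$. So the forest is asymptotically linear in integrated mean square whenever $r\log^{p-1}r=o(n)$, without any honesty or regularity condition.

\subsection{Ensembles that fit the noise}

We now allow the trees and their weights to be chosen jointly and in any manner, as in boosting. Write $\|f\|_n^2:=n^{-1}\sum_if(X_i)^2$ and $\sigma^2:=\Exp\varepsilon^2$. Let $\cF_n(A)$ be the set of finite sums $F=\sum_bT_b$ of midpoint trees for $X_1,\dots,X_n$, of any depth and with any leaf values, such that $\sum_b\|T_b\|_n\le A$.

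\begin{theorem}\label{thm:overfit}
Assume \eqref{C1} and \eqref{C3}, and fix $\gamma\in(0,\sigma^2]$ and $\alpha\in(0,1)$. There are $c>0$ and $n_0$, depending only on $\gamma$, $\alpha$ and the law of $Z$, with the following property. For $n\ge n_0$ and $1\le A\le n^{1/3}$, with probability at least $1-\alpha$, every $F\in\cF_n(A)$ such that
\[
\frac1n\sum_{i=1}^n(Y_i-F(X_i))^2\le\sigma^2-\gamma
\]
satisfies
\[
\int(F-m)^2\,d\mu\;\ge\;c\,A^{-128p}(\log n)^{-(p-1)} .
\]
\end{theorem}
\begin{proof}
See Section~\ref{pf:overfit}.
\end{proof}

Every convex combination of trees that are fully grown on the whole sample has zero training error and belongs to $\cF_n(1+(\Exp Y^2)^{1/2})$ with probability tending to one. For such forests the barrier therefore holds with high probability, and no choice of data-dependent weights can remove it.

\section{Approximation inequality}\label{sec:approx}

In this section we prove that the hyperbolic cross approximates all midpoint trees at the sample points. The responses play no role, and only the upper bound on the density is used.

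\begin{theorem}\label{thm:approx}
Let $r\ge3$ and $1\le s\le r$, and let $X_1,\dots,X_s$ be i.i.d.\ with a density bounded by $\kappa$. There is $C_*$, depending only on $p$ and $\kappa$, such that with probability at least $1-C_*r^{-3}$ the following holds. For every midpoint tree $T$ for these points and every $J$ with $2^J\ge r$,
\[
\frac1r\sum_{i=1}^s\big|T(X_i)-\Pi_JT(X_i)\big|\le C_*\left\{\Big(\frac r{2^J}\Big)^{1/(128p)}+\frac{\log^{p+1}r}{\sqrt r}\right\}\Big(\frac1r\sum_{i=1}^sT(X_i)^2\Big)^{1/2}.
\]
\end{theorem}

We discard the null event on which, for some $k$, two of the numbers $0$, $1$ and $(X_{ak}+X_{bk})/2$, $a\le b$, coincide. Any midpoint partition can be refined, without changing the function $T$, until each leaf contains exactly one sample point. We assume from now on that this has been done. The \emph{cells} of the partition are all the boxes that appear in its construction. Any two of them are nested or have disjoint interiors.

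The starting point is the following observation. If $L$ is a box and $Q=Q_j(x)$, then
\begin{equation}\label{eq:corner}
|\Delta_j\ind_L(x)|\le\frac{|L\cap Q|}{|Q|}\,\ind\{\text{the closure of $Q$ contains a corner of }L\}.
\end{equation}
Indeed, $\langle\ind_L,h_{j,Q}\rangle$ is a product of $p$ integrals. If $j_k\ge1$, the $k$th integral vanishes unless the $k$th side of $Q$ contains a $k$-endpoint of $L$. If $j_k=0$, that side is $[0,1]$ and contains both $k$-endpoints.

For a measurable set $G\subset\cX$, define
\[
w_j(G):=\max_x\frac{|G\cap Q_j(x)|}{|Q_j(x)|}\le1 .
\]

\subsection{Blocks of a partition}

A \emph{block} is a set $G=K\setminus K'$, where $K$ is a cell and $K'$ is either empty or a cell strictly contained in $K$. We regard the pair $(K,K')$ as part of the block. The $k$-endpoints of $G$ are those of $K$ and $K'$, and $\#G$ is the number of sample points in $G$. A cell is \emph{visible} from $G$ if it is contained in $K$ and is not strictly contained in $K'$. In particular, the leaves that make up $G$ are visible from $G$.

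\begin{lemma}\label{lem:block}
Let $G=K\setminus K'$ be a block.
\begin{enumerate}
\item[(i)] If $\#G\ge2$, then $G$ is a disjoint union of at most five blocks. Each of them contains at most $\#G/2$ sample points and is defined by cells visible from $G$.
\item[(ii)] Each $k$-endpoint of a cell visible from $G$ is either a $k$-endpoint of $G$ or equal to $(X_{ak}+X_{bk})/2$ for two distinct sample points $X_a,X_b\in G$.
\item[(iii)] For $a\in(0,1]$ and $l\ge0$,
\[
\sum_{|j|=l}w_j(G)^a\le C_{a,p}\big(1+\log_+(2^l|G|)\big)^{p-1}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose first that $K'=\emptyset$. Let $K_0\subset K$ be a minimal cell with more than $\#G/2$ sample points. It is not a leaf, and we take $K\setminus K_0$ and the two children of $K_0$.

Now suppose that $K'\neq\emptyset$. Let $K_0$ be the smallest cell with $K'\subsetneq K_0\subset K$ that contains more than $\#G/2$ of the sample points of $G$. Let $K_1\supset K'$ and $K_2$ be its children. Each of $K\setminus K_0$ and $K_1\setminus K'$ has at most $\#G/2$ points. If $K_2$ has more, we divide it into three blocks as in the first case. In both cases empty pieces are dropped.

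(ii) A $k$-endpoint $t$ of a visible cell that is not a $k$-endpoint of $K$ is the position of a cut of some cell $K_0\subset K$ with $K_0\not\subset K'$. Thus $t=(X_{ak}+X_{bk})/2$, where $X_a,X_b\in K_0$ are consecutive in coordinate $k$. If both points lie in $G$, we are done.

Otherwise assume, by symmetry, that $X_a\in K'$ and $X_{ak}<t$. Then $K'$ is contained in the left child of $K_0$, so its upper $k$-endpoint $t'$ satisfies $X_{ak}<t'\le t$. If $t'<t$, then $t'$ is the position of a later cut inside this child. The child would then contain a sample point whose $k$th coordinate lies in $(t',t)$, which is impossible because $X_a$ and $X_b$ are consecutive. Hence $t=t'$.

(iii) Up to boundaries, $G$ is a union of at most $2p$ boxes. It therefore suffices to treat a box $G$ with side lengths $2^{-v_1},\dots,2^{-v_p}$. Since $b_k\ge2^{-j_k}$, we have $w_j(G)\le2^{-y(j)}$, where $y(j):=\sum_k(v_k-j_k)_+$.

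Put $u:=\log_2(2^l|G|)$. If $|j|=l$, then $\sum_k(j_k-v_k)_+=u+y(j)$. So $y(j)<t+1$ implies $|j_k-v_k|\le u_++t+1$ for all $k$, and there are at most $(2u_++2t+3)^{p-1}$ such shapes $j$. Multiply this count by $2^{-at}$ and sum over the integers $t\ge0$.
\end{proof}

Applying (i) repeatedly, starting from the block $\cX$, yields a rooted tree of blocks that ends in blocks with one sample point. We call it the \emph{hierarchy} of the partition. The number of points at least halves from a block to each of its children. Consequently,
\begin{equation}\label{eq:disjoint}
\text{for each $t$, the blocks of the hierarchy with }2^t\le\#G<2^{t+1}\text{ are pairwise disjoint.}
\end{equation}

\subsection{Compression inequality}

Fix a shape $j$. We say that $x$ is \emph{close} to $v$ if $|x_k-v_k|\le2b_k$ for all $k$.

Let $I\subset\{1,\dots,s\}$, and let $G=(K,K')$ be any pair of boxes, with $K'$ possibly empty. We identify $G$ with the set $K\setminus K'$. Let $\#_IG$ be the number of $i\in I$ with $X_i\in G$. Let $E_k(G,I)$ consist of the $k$-endpoints of $K$ and $K'$ together with the numbers
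\[
(X_{ak}+X_{bk})/2,\qquad a,b\in I,\quad X_a,X_b\in G,
\]
where $a=b$ is allowed. Then $|E_k(G,I)|\le(2+\#_IG)^2$. Put $\cV(G,I):=\prod_kE_k(G,I)$.

An \emph{$I$-scheme} is a finite rooted ordered tree whose nodes are pairs of boxes, subject to the following rules:
\begin{itemize}
\item the root is $(\cX,\emptyset)$, and each node has at most five children;
\item for every $k$, the $k$-endpoints of each child of a node $G$ belong to $E_k(G,I)$.
\end{itemize}
For such a scheme $\omega$, define
\begin{align*}
\cost(\omega,I)&:=\sum_{G\text{ internal}}\log(2+\#_IG),\\
f_{\omega,I}(x)&:=\sum_{G\text{ terminal}}w_j(G)\,\ind\{x\text{ is close to a point of }\cV(G,I)\}.
\end{align*}
The set of $I$-schemes and these two quantities depend only on $(X_i)_{i\in I}$. If $I\subset I'$, then every $I$-scheme is an $I'$-scheme, and both quantities can only increase when $I$ is replaced by $I'$.

\begin{lemma}\label{lem:compress}
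Fix $j$ and $\lambda>0$, and let $C_1:=40p+13$. With probability at least $1-2r^{-4}$ the following holds. For every $S\subset\{1,\dots,s\}$, with complement $I$, and every $I$-scheme $\omega$ such that $f_{\omega,I}(X_i)\ge\lambda$ for all $i\in S$,
\begin{equation}\label{eq:compress}
|S|\le C_1\cost(\omega,I)+e^2r\,\mu(f_{\omega,I}\ge\lambda)+5\log r .
\end{equation}
\end{lemma}

\begin{proof}
We first show that, for fixed $I$ and $(X_i)_{i\in I}$,
\begin{equation}\label{eq:kraft}
\sum_{I\text{-schemes }\omega}e^{-C_1\cost(\omega,I)}\le2 .
\end{equation}
A node with $\#_IG=u$ has at most $2(2+u)^{8p}$ possible children, and hence at most $(2+u)^{40p+8}$ possible non-empty lists of children. Let $M_h$ be the supremum, over all choices of the root pair, of the sum in \eqref{eq:kraft} restricted to trees of height at most $h$. Then $M_0=1$ and $M_h\le1+2^{-5}M_{h-1}^5$. By induction $M_h\le2$ for all $h$, which proves \eqref{eq:kraft}.

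Now fix $S$ with $|S|=t\ge1$, and condition on $(X_i)_{i\in I}$. Whether a scheme $\omega$ violates \eqref{eq:compress} is then determined. If it does, then $\mu(f_{\omega,I}\ge\lambda)\le t/(e^2r)$ and $e^{-t}\le r^{-5}e^{-C_1\cost(\omega,I)}$. The conditional probability that $f_{\omega,I}(X_i)\ge\lambda$ for all $i\in S$ is therefore at most
\[
\Big(\frac t{e^2r}\Big)^t\le\Big(\frac t{er}\Big)^t\,r^{-5}\,e^{-C_1\cost(\omega,I)} .
\]
Sum over $\omega$ using \eqref{eq:kraft}, then over the at most $(er/t)^t$ sets $S$ of size $t$, and finally over $1\le t\le r$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:approx}}

\step{Step 0: the event.} Let $l_*:=\lceil p(6\log_2r+2)\rceil$ and $\Lambda:=\{2^{-u}:u=0,1,\dots,\lceil\log_2r\rceil\}$. We work on the event where both of the following hold.
\begin{enumerate}
\item[(a)] The conclusion of Lemma~\ref{lem:compress} holds for all $|j|\le l_*$ and all thresholds $\lambda/4$ with $\lambda\in\Lambda$.
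\item[(b)] For all $i$ and $k$, the number $X_{ik}$ is at distance more than $r^{-6}$ from $0$, from $1$, and from every $(X_{ak}+X_{bk})/2$ with $a\ne b$.
\end{enumerate}
Property (a) fails with probability at most $Cr^{-4}\log^{p+1}r$. In (b), at least one of $a,b$ differs from $i$ and the corresponding coordinate has a bounded density, so (b) fails with probability at most $Cr^3r^{-6}$. The event thus has probability at least $1-Cr^{-3}$. The rest of the proof is deterministic.

If $|j|>l_*$, then $b_k<r^{-6}$ for some $k$. By (b) and \eqref{eq:corner}, $\Delta_jT(X_i)=0$ for such $j$. The sum of $\Delta_jT(X_i)$ over $j\in\{0,\dots,u\}^p$ is the mean of $T$ over a dyadic cube of side $2^{-u}$ containing $X_i$, and this equals $T(X_i)$ for large $u$. Hence
\begin{equation}\label{eq:expand}
T(X_i)-\Pi_JT(X_i)=\sum_{J<|j|\le l_*}\Delta_jT(X_i).
\end{equation}

In Steps 1 and 2 we assume that $|T|\le1$ and that $T$ is non-zero at exactly $\nu\ge1$ sample points. Let $\cG$ be the set of blocks in the hierarchy on which $T$ does not vanish identically. It is a subtree containing the root. Put $a:=1/(64p)$.

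\step{Step 1: a single shape.} Fix $j$ with $|j|\le l_*$ and $\delta:=r2^{-|j|}\le1$. We claim that
\begin{equation}\label{eq:oneshape}
\sum_{i=1}^s|\Delta_jT(X_i)|\le C\sum_{G\in\cG}(\#G)^{1/8}\big(\delta\,w_j(G)\big)^a+C\log r .
\end{equation}

Call a block \emph{small} if $\#G\le(\delta w_j(G))^{-1/(4p)}$. Blocks with one point are small. Starting at the root, pass from each block that is not small to its children in $\cG$, and stop at the small blocks. Let $\omega$ be the resulting tree. Its terminal blocks are disjoint, and $T$ vanishes outside their union.

By Lemma~\ref{lem:block}(i) and (ii), $\omega$ is a scheme for the full index set. Write $\cost(\omega)$ and $f_\omega$ for the corresponding quantities. Specifying the endpoints of the children of an internal node uses at most $5\cdot4p\cdot2$ sample points. So there is a set of at most $40p\cost(\omega)$ indices, the \emph{anchors}, such that $\omega$ is an $I$-scheme whenever $I$ contains all the anchors.

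For $\lambda\in\Lambda$, let $B_\lambda$ be the set of indices $i$ that are not anchors and satisfy $|\Delta_jT(X_i)|\ge\lambda$. For $i\in B_\lambda$, let $\cG_i$ be the set of terminal blocks that contain a leaf with a corner in the closure of $Q_j(X_i)$. By \eqref{eq:corner},
\[
\sum_{G\in\cG_i}w_j(G)\ge\lambda .
\]
For each $G\in\cG_i$, choose such a corner. By Lemma~\ref{lem:block}(ii), each of its coordinates is either an endpoint of $G$ or the average of the coordinates of two distinct sample points in $G$. Whenever one of these two points is $X_i$ itself, we replace the average by the coordinate of the other point. This doubles the distance to $X_i$ in that coordinate. We obtain a point that is close to $X_i$ and belongs to $\cV(G,I)$ as soon as $I$ contains a certain set $I(i,G)$ of at most $2p$ indices. By construction, $i\notin I(i,G)$.

Let $S_0$ be a random subset of $B_\lambda$ that contains each element independently with probability $1/(4p)$, and let $I_0$ be its complement in $\{1,\dots,s\}$. Each $I(i,G)$ meets $S_0$ with probability at most $1/2$. By Markov's inequality, with probability at least $1/3$ the blocks $G\in\cG_i$ with $I(i,G)\subset I_0$ carry at least a quarter of the total weight $\sum_{G\in\cG_i}w_j(G)$. This event is independent of $\{i\in S_0\}$. Hence there is a realization of $S_0$ for which
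\[
S:=\{i\in S_0:f_{\omega,I_0}(X_i)\ge\lambda/4\}\qquad\text{satisfies}\qquad|S|\ge\frac{|B_\lambda|}{12p}.
\]
The complement $I$ of $S$ contains $I_0$, and so it contains the anchors. Thus $\omega$ is an $I$-scheme, and $f_{\omega,I}(X_i)\ge\lambda/4$ for all $i\in S$. By (a) and monotonicity in $I$,
\[
|B_\lambda|\le C\big\{\cost(\omega)+r\mu(f_\omega\ge\lambda/4)+\log r\big\}.
\]
Every $y\in[0,1]$ satisfies $y\le r^{-1}+2\sum_{\lambda\in\Lambda}\lambda\ind\{y\ge\lambda\}$. Also, $\sum_{\lambda\in\Lambda}\lambda\ind\{f_\omega\ge\lambda/4\}\le8f_\omega$. Each anchor contributes at most one to the left side of \eqref{eq:oneshape}. It follows that
\begin{equation}\label{eq:costplus}
\sum_{i=1}^s|\Delta_jT(X_i)|\le C\Big\{\cost(\omega)+r\int f_\omega\,d\mu+\log r\Big\}.
\end{equation}

It remains to bound the first two terms. The set of points close to a given point has $\mu$-measure at most $C2^{-|j|}$. Since terminal blocks are small,
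\[
r\int f_\omega\,d\mu\le C\sum_{G\text{ terminal}}\delta\,w_j(G)(\#G)^{2p}\le C\sum_{G\text{ terminal}}\big(\delta\,w_j(G)\big)^{1/2}.
\]
An internal block satisfies $\#G\,(\delta w_j(G))^{1/(4p)}>1$. Therefore
\[
\log(2+\#G)\le C(\#G)^{1/16}\le C(\#G)^{1/8}\big(\delta\,w_j(G)\big)^{a}.
\]
Substituting these two bounds in \eqref{eq:costplus} proves \eqref{eq:oneshape}.

\step{Step 2: summing over shapes.} Let $l>J$ and $\delta=r2^{-l}$. By Lemma~\ref{lem:block}(iii),
\[
\sum_{|j|=l}\big(\delta\,w_j(G)\big)^a\le C\delta^a(1+2^l|G|)^{a/2}\le C\delta^{a/2}(1+r|G|)^{1/8}.
\]
There are at most $C\log^pr$ shapes with $|j|\le l_*$. So \eqref{eq:expand} and \eqref{eq:oneshape} give
\[
\sum_{i=1}^s|T(X_i)-\Pi_JT(X_i)|\le C\Big(\frac r{2^J}\Big)^{a/2}\sum_{G\in\cG}(\#G)^{1/8}(1+r|G|)^{1/8}+C\log^{p+1}r .
\]
Let $N_t$ be the number of $G\in\cG$ with $2^t\le\#G<2^{t+1}$. By \eqref{eq:disjoint}, $N_t\le\min(\nu,r2^{-t})$, and the sum of $1+r|G|$ over these blocks is at most $2r$. By H\"older's inequality, their contribution to the sum over $\cG$ is at most
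\[
C\,2^{t/8}N_t^{7/8}r^{1/8}\le C\,2^{t/8}\,\nu^{5/8}(r2^{-t})^{1/4}\,r^{1/8}=C\,2^{-t/8}\,r\,(\nu/r)^{5/8}.
\]
Summing over $t\ge0$, we obtain
\begin{equation}\label{eq:bounded}
\sum_{i=1}^s|T(X_i)-\Pi_JT(X_i)|\le Cr\Big(\frac r{2^J}\Big)^{a/2}\Big(\frac\nu r\Big)^{5/8}+C\log^{p+1}r .
\end{equation}

\step{Step 3: general leaf values.} By homogeneity we may assume that $\sum_iT(X_i)^2=r$. Every leaf contains a sample point, so $|T|\le\sqrt r$. Write $T=\sum_{u\ge0}T_u$, where
\[
T_0:=T\ind\{|T|\le1\},\qquad T_u:=T\ind\{2^{u-1}<|T|\le2^u\}\quad(u\ge1).
\]
Only terms with $2^u\le2\sqrt r$ occur. Each $2^{-u}T_u$ is a midpoint tree bounded by one, and it is non-zero at no more than $4^{1-u}r$ sample points. Apply \eqref{eq:bounded} to it, multiply by $2^u$, and sum over $u$. Since $\sum_u2^u4^{-5u/8}<\infty$, the total is at most
\[
Cr(r/2^J)^{a/2}+C\sqrt r\log^{p+1}r .
\]
Dividing by $r$ completes the proof of Theorem~\ref{thm:approx}. \qed

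\appendix
\section{Proofs}\label{sec:proofs}

For a function $\varphi$ as in Section~\ref{sec:variance} and an integer $J$, define the test function
\[
\Xi(x):=\sum_{i=1}^n\varphi(Z_i)\,\Pi_J(X_i,x).
\]
Its summands are independent and centered. For $f\in L^2(\cX)$, the definition and \eqref{eq:D} give
\begin{equation}\label{eq:Xi}
\langle f,\Xi\rangle=\sum_{i=1}^n\varphi(Z_i)\,\Pi_Jf(X_i),\qquad\Exp\|\Xi\|^2\le nD_J .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:general}}\label{pf:general}

Let $J$ be the smallest integer such that $2^J\ge r$ and $C_*(r/2^J)^{1/(128p)}\le\tau/(4A)$. Since $r^{-1/3}\le\tau/A\le1$, we have $J\le C\log r$ and
\begin{equation}\label{eq:DJ}
D_J\le Cr\,(A/\tau)^{128p}(\log r)^{p-1}.
\end{equation}

\step{Step 1: the forest is correlated with $\Xi$.} Write $\|T\|_*^2:=r^{-1}\sum_{i\in\iota}T(X_i)^2$, so that $\Exp\|T\|_*^2=A^2$. Let $\Gamma$ be the smallest number such that every midpoint tree $T'$ for $\{X_i:i\in\iota\}$ satisfies
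\[
\frac1r\sum_{i\in\iota}|T'(X_i)-\Pi_JT'(X_i)|\le\Gamma\,\|T'\|_* .
\]
Since $\|T'\|_\infty\le\sqrt r\,\|T'\|_*$, we always have $\Gamma\le\sqrt r\,\{1+(J+1)^p\}$. Conditionally on $\iota$, Theorem~\ref{thm:approx} applies with $s=|\iota|$. Hence, for $r\ge r_0$,
\[
(\Exp\Gamma^2)^{1/2}\le\frac\tau{4A}+\frac{C\log^{p+1}r}{\sqrt r}\le\frac\tau{2A}.
\]
Given $(\iota,W)$, an observation $Z_i$ with $i\notin\iota$ is independent of $T$. Since $\Exp[\varphi(Z)\mid X]=0$, its term in \eqref{eq:Xi} has mean zero. Therefore
\[
\Exp\langle\widehat U,\Xi\rangle=\Exp\langle T,\Xi\rangle=\Exp\sum_{i\in\iota}\varphi(Z_i)\,\Pi_JT(X_i)\ge r\tau-r\,\Exp\big[\Gamma\|T\|_*\big]\ge\frac{r\tau}2 .
\]

\step{Step 2: projection.} For each $x$, the variable $\Xi(x)$ is a sum of centered functions of single observations. Its covariance with $\widehat U(x)$ thus equals its covariance with the H\'ajek projection of $\widehat U(x)$, and
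\[
\Exp[\widehat U(x)\Xi(x)]\le V(x)^{1/2}\big(\Exp\,\Xi(x)^2\big)^{1/2}.
\]
Integrating over $x$ and applying the Cauchy--Schwarz inequality with \eqref{eq:Xi}, we get
\[
\frac{r^2\tau^2}4\le nD_J\int_\cX V(x)\,dx .
\]
The theorem follows from \eqref{eq:DJ}. \qed

\subsection{Proof of Theorem~\ref{thm:upper}}\label{pf:upper}

Let $t:=\lfloor\log_2r\rfloor$ and $\cJ:=\{j:|j|=t,\ \min_kj_k\ge t/(2p)\}$. For $r\ge r_0$ we have $|\cJ|\ge ct^{p-1}$. Each tree draws its own $j$ uniformly from $\cJ$, independently of everything else, and is built in $p$ stages. In stage $k<p$ we perform $j_k$ rounds. In each round, every cell is cut along coordinate $k$ into two cells whose counts differ by at most one. In stage $p$ we cut along coordinate $p$ until each leaf contains one point, and the leaf receives the response of that point.

\step{Step 1: side lengths.} Condition on $\iota$ and $j$, and fix $i\in\iota$. Let $L_i$ be the leaf containing $X_i$, with side lengths $\ell_1,\dots,\ell_p$. Put $t_k:=j_1+\dots+j_k$ and $\nu:=2^{t-t_k+1}$.

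At the start of stage $k$, the cell containing $X_i$ has at least $2^{t-t_{k-1}}\ge2$ points, and at the end of that stage it has at most $\nu$. The cell at the start of the stage is determined by the first $k-1$ coordinates of the sample. Given these coordinates and $X_{ik}$, the $k$th coordinates of its other points are independent, with densities at least $\kappa^{-2}$ on $[0,1]$.

If $\ell_k>u2^{-j_k}$, then one of the two intervals of length $u2^{-j_k-1}$ with endpoint $X_{ik}$ lies in $[0,1]$ and contains at most $\nu$ of these coordinates. The count $\xi$ in such an interval is a sum of independent indicators with mean at least $u\nu/(8\kappa^2)$. Thus
\[
\Pro(\xi\le\nu)\le2^\nu\,\Exp2^{-\xi}\le2^\nu e^{-u\nu/(16\kappa^2)}.
\]
It follows that $\Pro(\ell_k>u2^{-j_k})\le Ce^{-cu}$ for all $u>0$. In particular,
\begin{equation}\label{eq:sides}
\Exp[\ell_k^{\,a}\mid\iota,j]\le C_a2^{-aj_k}\qquad\text{for every }a>0.
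\end{equation}

\step{Step 2: risk.} Let $L_{b,i}$ be the leaf of $X_i$ in the $b$th tree, taken to be empty if $i\notin\iota_b$. Put $\overline w_i:=N^{-1}\sum_b\ind_{L_{b,i}}$. Then
\[
\widehat U(x)-m(x)=\sum_i\overline w_i(x)\big(m(X_i)-m(x)\big)+\sum_i\overline w_i(x)\,\varepsilon_i .
\]
By Jensen's inequality, H\"older's inequality and \eqref{eq:sides}, the first sum has expected squared norm at most
\[
\operatorname{Lip}(m)^2\,\Exp\sum_{i\in\iota}|L_i|\operatorname{diam}(L_i)^2\le C\operatorname{Lip}(m)^2\,r\,2^{-t}2^{-t/p}\le C\operatorname{Lip}(m)^2r^{-1/p}.
\]
The weights $\overline w_i$ do not involve the responses. So the second sum has expected squared norm at most
\[
\kappa\,\Exp\sum_i\|\overline w_i\|^2\le\frac\kappa N+\kappa\,\Exp\sum_{i\in\iota_1\cap\iota_2}|L_{1,i}\cap L_{2,i}| .
\]
Let $j$ and $j'$ be the shapes of the first two trees. In each coordinate, bound the side of the intersection by the side of the leaf whose shape has the larger entry. By \eqref{eq:sides} and H\"older's inequality, the conditional mean of $|L_{1,i}\cap L_{2,i}|$ given $\iota_1,\iota_2,j,j'$ is at most
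\[
C\,2^{-\sum_k\max(j_k,j_k')}=C\,2^{-t}\,2^{-\sum_k|j_k-j_k'|/2}.
\]
The last factor has expectation at most $C/|\cJ|$, and $\Exp|\iota_1\cap\iota_2|=r^2/n$. Combining these bounds with \eqref{C1} proves the theorem. \qed

\subsection{Proof of Corollary~\ref{cor:leaf}}\label{pf:leaf}

In this proof, constants may also depend on $q$ and $k_0$. Each leaf contains at most $k_0$ in-bag points, so $A^2\le k_0\Exp Y^2\le C$. By Theorem~\ref{thm:general}, it suffices to find $\varphi$ for which $\tau\ge(\log r)^{-C}$.

Condition on $\iota$, put $s:=|\iota|$, and fix $i\in\iota$. As in \cite{LJ}, call $l\in\iota\setminus\{i\}$ a \emph{neighbor} of $i$ if the box spanned by $X_i$ and $X_l$ contains at most $k_0$ other in-bag points. Every other point in the leaf of $X_i$ is a neighbor. Given $X_i$ and $X_l$, if this box has volume $y$, then $l$ is a neighbor with probability at most $2^{k_0}e^{-(s-2)y/(2\kappa)}$. The expected number of neighbors given $X_i$ is therefore at most
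\[
Cs\int_{[0,1]^p}\min\Big\{1,\frac1{s\,x_1\cdots x_p}\Big\}\,dx\le C\log^pr .
\]
Let $M_i$ be the largest value of $|Y_l|$ over the neighbors, with $M_i=0$ if there are none. The set of neighbors depends only on the covariates, so $M_i$ and $Y_i$ are independent given $X_i$. Take $v:=C_2(\log\log r)^{1/q}$ with $C_2$ large. By \eqref{C4},
\[
\Exp[M_i\mid X_i]\le v+C\log^pr\cdot\operatorname*{ess\,sup}\Exp\big[|Y|\ind\{|Y|>v\}\mid X\big]\le v+1 .
\]

Let $u:=8k_0v$ and $\pi(X):=\Pro(Y>u\mid X)$, and define $\varphi(Z):=\ind\{Y>u\}-\pi(X)$. For large $r$ we have $\pi\le1/2$. If $Y_i>u$, then $T(X_i)\ge u/k_0-M_i$. In all cases $T(X_i)\le|Y_i|+M_i$. Hence, for large $r$,
\[
\Exp[\varphi(Z_i)T(X_i)\mid X_i]\ge\pi(X_i)\Big\{\frac u{2k_0}-2(v+1)-\Exp[|Y_i|\mid X_i]\Big\}\ge\pi(X_i).
\]
By \eqref{C4}, $\pi\ge\kappa^{-1}e^{-\kappa u^q}\ge(\log r)^{-C}$. Summing over $i\in\iota$ and using \eqref{C2} gives the required bound on $\tau$. \qed

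\subsection{Proof of Theorem~\ref{thm:overfit}}\label{pf:overfit}

As $M\to\infty$, the bounded variables $\varepsilon\ind\{|\varepsilon|\le M\}-\Exp[\varepsilon\ind\{|\varepsilon|\le M\}\mid X]$ converge to $\varepsilon$ in $L^2$. Moreover, $\sigma^2-\sigma\sqrt{\sigma^2-\gamma}>0$. After rescaling one of these variables, we obtain $\varphi$ with $|\varphi|\le1$, $\Exp[\varphi(Z)\mid X]=0$ and
\[
\eta:=\Exp[\varphi(Z)\varepsilon]-\big(\Exp\varphi(Z)^2\big)^{1/2}\sqrt{\sigma^2-\gamma}>0 .
\]
Write $\varphi_i:=\varphi(Z_i)$. Let $J$ be the smallest integer such that $2^J\ge n$ and $C_*A(n/2^J)^{1/(128p)}\le\eta/8$. Then $D_J\le C'nA^{128p}(\log n)^{p-1}$, where $C'$ depends on $p$, $\kappa$ and $\eta$.

With probability tending to one, uniformly in $1\le A\le n^{1/3}$, the following three bounds hold for all $F$ as in the theorem.

First, by the law of large numbers and the Cauchy--Schwarz inequality,
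\[
\frac1n\sum_i\varphi_i(F-m)(X_i)=\frac1n\sum_i\varphi_i\varepsilon_i-\frac1n\sum_i\varphi_i\big(Y_i-F(X_i)\big)\ge\frac{3\eta}4 .
\]

Second, by Theorem~\ref{thm:approx} with $r=s=n$, applied to each tree in $F$,
\[
\frac1n\sum_i|F(X_i)-\Pi_JF(X_i)|\le\frac\eta8+\frac{C_*A\log^{p+1}n}{\sqrt n}\le\frac\eta4 .
\]

Third, $|n^{-1}\sum_i\varphi_i(m-\Pi_Jm)(X_i)|\le\eta/4$, because this average is centered and has variance at most $\kappa\|m\|^2/n$.

By \eqref{eq:Xi}, these three bounds give $\langle F-m,\Xi\rangle\ge n\eta/4$. By Markov's inequality, $\|\Xi\|^2\le2nD_J/\alpha$ with probability at least $1-\alpha/2$. Hence, for $n\ge n_0$, with probability at least $1-\alpha$ every such $F$ satisfies
\[
\|F-m\|^2\ge\frac{(n\eta/4)^2}{\|\Xi\|^2}\ge\frac{\alpha\,\eta^2\,n}{32\,D_J}.
\]
The bound on $D_J$ and \eqref{C1} complete the proof. \qed

\end{document}
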